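# Optimal one-round weak broadcast with the four-qubit singlet state

Claude

*Autonomous unpublished manuscript*

## Abstract

Three components of a distributed system cannot broadcast a bit over pairwise channels if one of them may be faulty, but shared four-qubit singlet states remove this obstruction. The optimised protocol of Guba et al. uses 280 such states to guarantee a failure probability below 5%. Here we give a protocol that needs 17. The sender encodes its bit in the choice between two tetrahedral measurements, and the receivers do not communicate with each other. With $m$ states, a correct sender's bit is always accepted, and a faulty sender causes disagreement with probability at most $(5/6)^m$. We prove that, for every $m$, this is the exact optimum among protocols with silent receivers that always accept a correct sender. We also prove that no protocol, whatever its number of rounds of quantum communication, has an error exponent larger than ours by more than a factor of 1.38. A threshold version of the protocol tolerates white noise of any nonzero visibility, and arbitrary independent state errors up to an infidelity of 2.98%.

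## 1 Introduction

A component of a distributed system has a Byzantine fault if it may deviate from its instructions arbitrarily, for instance by telling different things to different partners. With pairwise authenticated channels alone, $n$ components can broadcast in the presence of $t$ such faults only if $t<n/3$ [1, 2]. The smallest impossible case, $n=3$ and $t=1$, is also the decisive one: a weak broadcast primitive for three components yields broadcast for all $t<n/2$ [3].

Protocols for this case have been based on entangled qutrits [4, 5] and on the four-qubit singlet state [6], which has been prepared with photons for this purpose [7]. These protocols turn the entangled states into correlated classical lists. One receiver then forwards evidence to the other, who cross-checks it. The classical correlations that permit broadcast have been characterised [8, 9]. Another line of work uses quantum digital signatures in place of multi-qubit entanglement [10, 11].

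The closest earlier work is that of Guba et al. [12], which gives, to our knowledge, the best resource guarantee for the four-qubit singlet state. They proved that the failure probability of a two-parameter protocol decays exponentially with the number $m$ of states. After optimising the parameters, they found that $m=280$ suffices for a failure probability of 5%. Their optimisation is confined to one protocol family, and leaves open what the state itself allows.

We address that question using the same state, distributed in the same way. The contributions are the following.

(1) *Protocol.* We achieve weak broadcast in one round of classical messages, with worst-case failure probability exactly $(5/6)^m$. Thus 17 states suffice for 5%, and 280 states give less than $10^{-22}$. One more round gives full broadcast.

(2) *Matching lower bound.* Among protocols with silent receivers that always accept a correct sender, $(5/6)^m$ is optimal for every $m$. Quantum messages and joint operations on all copies are allowed. Permitting occasional rejection of a correct sender saves at most ten states.

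(3) *Bounds for interactive protocols.* Every protocol fails with probability at least $(7/9)^m/6$. Every protocol that starts by measuring in the computational basis, as in Ref. [12], has a strictly smaller error exponent than ours.

(4) *Noise tolerance.* The failure probability still decays exponentially when the shared states have a constant level of noise.

Several ingredients have precedents. Encoding a bit in a choice between incompatible measurements appears in relativistic bit commitment [13] and in quantum signature tokens [14]. Permutation symmetry of the recipients' states prevents repudiation in quantum digital signatures [15]. The two-qubit tetrahedral measurement is due to Massar and Popescu [16], and opposite tetrahedra have been used in tomography [17]. Our lower bounds build on the simulation argument of Fischer, Lynch and Merritt [2], which Refs. [8, 9] adapted to classical correlations.

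Section 2 defines the protocol, and Sec. 3 states its security. Section 4 gives the lower bounds and the noise analysis, and Sec. 5 concludes. The proofs are in the appendices.

## 2 A one-round weak broadcast protocol

A sender $S$ holds a bit $x_S$. Each receiver $R_j$, $j=0,1$, outputs $y_j\in\{0,1,\perp\}$. At most one of the three components is faulty. Weak broadcast has two requirements.

- *Validity:* if $S$ is correct, every correct receiver outputs $x_S$.
- *Consistency:* two correct receivers do not output opposite bits.

Full broadcast additionally forbids the output $\perp$.

The components share $m$ copies of the four-qubit singlet state

$$
|\psi\rangle=\frac{1}{\sqrt3}\Big(|00\rangle_A|11\rangle_{BC}-|\Psi^+\rangle_A|\Psi^+\rangle_{BC}+|11\rangle_A|00\rangle_{BC}\Big),\tag{1}
$$

where $|\Psi^+\rangle=(|01\rangle+|10\rangle)/\sqrt2$. The sender holds the qubit pair $A$, while $R_0$ holds $B$ and $R_1$ holds $C$. Let $\Pi$ be the projector onto the symmetric subspace of two qubits. The reduced state of the receivers is $\Pi/3$.

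For a unit vector $\mathbf n\in\mathbb R^3$, let $|\mathbf n\rangle$ be the qubit state with that Bloch vector, and let $P_{\mathbf n}=|\mathbf n\rangle\langle\mathbf n|$. We use two opposite tetrahedra,

$$
T_0=\tfrac1{\sqrt3}\{(1,1,1),(1,-1,-1),(-1,1,-1),(-1,-1,1)\},\qquad T_1=-T_0 .
$$

Each defines a four-outcome measurement on $A$, with elements

$$
E_{\mathbf n}=\tfrac34\,P_{-\mathbf n}\otimes P_{-\mathbf n}+\tfrac14(1-\Pi),\qquad \mathbf n\in T_x .\tag{2}
$$

The second term matters only for noisy states. The protocol has a tolerance parameter $\delta\ge0$, which is zero until Sec. 4.3.

**Protocol 1 (Tetrahedral Weak Broadcast).**

1. *Invocation Phase.* $S$ measures each of its $m$ pairs with $\{E_{\mathbf n}\}_{\mathbf n\in T_{x_S}}$. It sends $x_S$ and the outcomes $\mathbf n_1,\dots,\mathbf n_m$ to both receivers, and outputs $x_S$.
2. *Check Phase.* $R_j$ checks that it has received a bit $x_j$ and a list of $m$ vectors from $T_{x_j}$, and outputs $\perp$ if it has not. Otherwise, it measures each of its qubits along the announced direction and counts the number $K_j$ of outcomes $-1$. It outputs $x_j$ if $K_j\le\delta m$, and $\perp$ otherwise.

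For full broadcast, one more phase is appended.

3. *Cross-calling Phase.* The receivers exchange their results. A receiver that holds a bit keeps it. A receiver that holds $\perp$ adopts the other's bit, or 0 if it receives none.

The mechanism is as follows. The outcome $\mathbf n$ leaves both receivers in the state $|\mathbf n\rangle$, so a correct sender passes every check. A sender who announces opposite bits must claim that the receivers hold $|\mathbf n\rangle|\mathbf n'\rangle$ with $\mathbf n\in T_0$ and $\mathbf n'\in T_1$. Such a state is not symmetric, and the sender cannot move the receivers' qubits out of the symmetric subspace.

The protocol demands more of the hardware than that of Ref. [12]. The sender performs a two-qubit measurement after learning its bit, and the receivers store their qubits until its message arrives. The storage at the receivers can be removed, at the price of a failure bound of $0.96^m$, or 74 states for 5% (App. A.3).

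## 3 Security of Tetrahedral Weak Broadcast

The network is synchronous and has pairwise authenticated channels. As in Ref. [12], the $m$ states have been distributed beforehand. They are the only shared resource. A faulty component may perform any quantum operation on all of its qubits jointly.

The *failure probability* $p_f(m)$ is the probability of violating Validity or Consistency, maximised over inputs, adversary configurations and strategies. We also distinguish two kinds of error, each maximised in the same way.

- The *validity error* $\varepsilon_v$ is the probability that a given correct receiver does not output the bit of a correct sender.
- The *consistency error* $\varepsilon_c$ is the probability that a faulty sender makes the receivers output opposite bits.

They satisfy $\max(\varepsilon_v,\varepsilon_c)\le p_f\le\max(2\varepsilon_v,\varepsilon_c)$.

**Theorem 1.** For every $m\ge1$, Protocol 1 with $\delta=0$ has

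$$
\varepsilon_v=0,\qquad p_f(m)=\varepsilon_c=(5/6)^m .
$$

With the Cross-calling Phase, it achieves full broadcast with the same failure probability.

The proof, including an optimal adversary strategy, is in App. A. Each message from the sender has $2m+1$ bits. A target failure probability $p$ is reached with $\lceil\ln(1/p)/\ln(6/5)\rceil$ states.

## 4 Resource requirements of weak broadcast

The lower bounds below hold even if the channels are secure and carry quantum messages of any finite size. They apply to full broadcast as well, since it implies weak broadcast.

### 4.1 Optimality of the protocol

We consider two classes of protocols. Protocol 1 belongs to both.

In a *silent-receiver* protocol, $S$ applies an arbitrary operation, depending on $x_S$, to its $2m$ qubits. It sends one classical or quantum message to each receiver. No other message is sent.

In an *open-sender* protocol, $S$ performs an arbitrary measurement, depending on $x_S$, whose elements have rank one on the support of its state. It sends $x_S$ and the outcome to both receivers, and takes no further part. The receivers may then exchange any number of quantum messages.

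**Theorem 2.** Every silent-receiver or open-sender protocol using $m$ copies of $|\psi\rangle$ satisfies

$$
\sqrt{\varepsilon_c}+\sqrt{2\varepsilon_v}\ \ge\ (5/6)^{m/2}.\tag{3}
$$

In particular, $p_f\ge(5/6)^m$ if $\varepsilon_v=0$, and $p_f\ge(5/6)^m/(3+2\sqrt2)$ in general.

The proof is in Apps. B.1–B.3. Since $\ln(3+2\sqrt2)/\ln(6/5)<10$, no protocol in either class saves more than ten states over Protocol 1, whatever the target. The open-sender case also shows that adding a cross-check between the receivers cannot improve the exponent of Protocol 1.

### 4.2 Protocols with arbitrary interaction

**Theorem 3.** Consider protocols using $m$ copies of $|\psi\rangle$ and any number of rounds.

(a) Every such protocol satisfies $\sqrt{\varepsilon_c}+\sqrt{2\varepsilon_v}\ge(7/9)^{m/2}$. Hence $p_f\ge(7/9)^m/(3+2\sqrt2)$.

(b) If the correct components begin by measuring all their qubits in the computational basis, then $p_f\ge e^{-0.144\,m}$ for all sufficiently large $m$.

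The proofs are in Apps. B.4 and B.5. By Theorem 1 and part (a), the best error exponent of any protocol lies between

$$
\ln(6/5)\approx0.182\qquad\text{and}\qquad\ln(9/7)\approx0.251 .
$$

The ratio of these numbers is below 1.38. By part (b), every way of processing the lists of Ref. [12] asymptotically needs at least a quarter more states than Protocol 1.

Table 1 evaluates the bounds for three targets.

| Target $p_f$ | Protocol 1 | Lower bound, classes of Theorem 2 | Lower bound, all protocols |
|---|---|---|---|
| $0.05$ | 17 | 7 | 5 |
| $10^{-3}$ | 38 | 29 | 21 |
| $10^{-9}$ | 114 | 104 | 76 |

**Table 1:** Number of four-qubit singlet states needed to broadcast one bit. The guarantee of Ref. [12] for the first row is 280.

### 4.3 Robustness against physical errors

Guba et al. estimated the effect of noise by counting every forbidden measurement outcome as a failure. In that model, an extra failure probability of 1% allows a noise strength of $3.3\times10^{-5}$, and the failure estimate no longer tends to zero with $m$ [12].

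A positive tolerance $\delta$ restores exponential decay for Protocol 1. We consider imperfect states and ideal measurements. Write $D(a\|b)=a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}$.

**Theorem 4.**

(a) *White noise.* Let each copy be in the state $\nu|\psi\rangle\langle\psi|+(1-\nu)1/16$, with $0<\nu\le1$. For $\delta=\frac12-\frac\nu4\big(1+\sqrt{2/3}\big)$,

$$
p_f(m)\le2e^{-\nu^2m/240}.
$$

(b) *Arbitrary independent errors.* Let the copies be in a product state, each factor having overlap $\langle\psi|\cdot|\psi\rangle\ge1-\eta$, where $0<\eta\le1/6$. The faulty component may hold a purification of this state. Put

$$
f=\tfrac16\Big(\sqrt{5(1-\eta)}+\sqrt\eta\Big)^2 .
$$

For $\delta=0$ we have $p_f\le\max\{m\eta,\,f^m\}$. For $\eta<\delta<(1-f)/2$ we have

$$
p_f(m)\le\max\Big\{2e^{-mD(\delta\|\eta)},\ e^{-mD(2\delta\|1-f)}\Big\}.
$$

Such a $\delta$ exists whenever $\eta<1/(18+4\sqrt{15})\approx2.986\%$.

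The proof is in App. C. For example, $\eta=0.002$ gives $f\approx0.8653$, so 21 states keep the total failure probability below 5%.

The infidelity $\eta$ includes phase errors, which the noise strength of Ref. [12] does not count. The state fidelities measured in Ref. [12] are still below the threshold of part (b).

## 5 Conclusion and outlook

Letting the sender's measurement depend on its bit reduces the cost of weak broadcast at 5% failure probability from 280 four-qubit singlet states to 17. It also removes the need for messages between the receivers. The resulting failure probability, $(5/6)^m$, is exactly optimal for silent receivers and perfect Validity.

Two questions remain open. We have not determined the optimal exponent for unrestricted protocols, where interaction with the sender, or secrets kept by the sender, might give a value between $\ln(6/5)$ and $\ln(9/7)$. Also, like Ref. [12], we do not count the states consumed in distributing and testing the resource. For that task it may help that Consistency depends on just one property of the source: each pair $BC$ lies in the symmetric subspace.

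## A Security proof

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and put $W=\sum_a\sigma_a\otimes\sigma_a$. Then $\Pi=(3+W)/4$, and $W=1$ on the symmetric subspace.

For $\mathbf n$ uniform on either tetrahedron, $\mathbb E\,n_a=0$ and $\mathbb E\,n_an_b=\delta_{ab}/3$. Hence

$$
\mathbb E\,[P_{\mathbf n}\otimes P_{\mathbf n}]=\tfrac14(1+W/3)=\Pi/3 .\tag{4}
$$

In particular, the elements in Eq. (2) sum to the identity.

For $\mathbf n\in T_0$ and $\mathbf n'\in T_1$, the inner product $\mathbf n\cdot\mathbf n'$ is $1/3$ or $-1$. Therefore

$$
\big\|\Pi|\mathbf n,\mathbf n'\rangle\big\|^2=\frac{3+\mathbf n\cdot\mathbf n'}4\le\frac56 .\tag{5}
$$

### A.1 $S$ correct

Write $|\mathbf n\rangle=a|0\rangle+b|1\rangle$, so that $\langle-\mathbf n|=-b\langle0|+a\langle1|$ up to a phase. Equation (1) gives

$$
\langle-\mathbf n,-\mathbf n|_A\,|\psi\rangle=\tfrac1{\sqrt3}\big(b^2|11\rangle+\sqrt2\,ab\,|\Psi^+\rangle+a^2|00\rangle\big)=\tfrac1{\sqrt3}|\mathbf n,\mathbf n\rangle .
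$$

Thus the outcome $\mathbf n$ leaves each receiver in the state $|\mathbf n\rangle$. Operations by a faulty receiver do not change the joint statistics of the other two components. Hence $\varepsilon_v=0$.

### A.2 $S$ faulty

Any strategy of $S$ amounts to a measurement on its qubits whose outcome is the pair of messages. The receivers' conditional states average to $(\Pi/3)^{\otimes m}$, so each is supported in the range of $\Pi^{\otimes m}$.

Failure requires well-formed messages with $x_0\ne x_1$. Fix such messages, with lists $(\mathbf n_\alpha)$ and $(\mathbf n'_\alpha)$ and conditional state $\omega$. Put $|\phi\rangle=\bigotimes_\alpha|\mathbf n_\alpha,\mathbf n'_\alpha\rangle$. By Eq. (5), both receivers accept with probability

$$
\langle\phi|\omega|\phi\rangle\le\big\|\Pi^{\otimes m}|\phi\rangle\big\|^2\le(5/6)^m .
$$

To attain this bound, consider the twelve pairs $(\mathbf n,\mathbf n')\in T_0\times T_1$ with $\mathbf n\cdot\mathbf n'=1/3$. Subtracting the four antipodal pairs from all sixteen gives

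$$
\sum_{\text{twelve pairs}}P_{\mathbf n}\otimes P_{\mathbf n'}=4-(1-W/3),
$$

which equals $10/3$ on the symmetric subspace. So the twelve normalised vectors proportional to $\Pi|\mathbf n,\mathbf n'\rangle$ form a uniform ensemble for $\Pi/3$.

The sender holds a purification of $\Pi/3$, and can therefore prepare this ensemble by a measurement on each copy. It announces the vectors $\mathbf n$ to $R_0$ with the bit 0, and the vectors $\mathbf n'$ to $R_1$ with the bit 1. Each copy independently passes both checks with probability $5/6$.

Finally, the Cross-calling Phase never changes a bit that a correct receiver already holds. Two correct receivers therefore disagree after it exactly when they held opposite bits before it. This proves Theorem 1. ∎

### A.3 Receivers without quantum memory

The two tetrahedra share four axes. Let each receiver measure each qubit on arrival, along a privately and uniformly chosen one of these axes. Later it rejects if, on some copy, it measured along the announced axis and found the opposite direction.

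Validity remains perfect. For one copy with conflicting announcements, define

$$
K=P_{-\mathbf n}\otimes1+1\otimes P_{-\mathbf n'} .
$$

In a symmetric state the two qubits have the same Bloch vector $\mathbf r$, so

$$
\langle K\rangle=1-\tfrac12(\mathbf n+\mathbf n')\cdot\mathbf r\ \ge\ 1-\sqrt{2/3}.\tag{6}
$$

The operator for both receivers passing this copy is

$$
(1-\tfrac14P_{-\mathbf n})\otimes(1-\tfrac14P_{-\mathbf n'})=(3/4)^K\le1-\tfrac7{32}K,
$$

where the inequality is checked on the eigenvalues $0,1,2$ of $K$. By Eq. (6), its compression to the symmetric subspace has norm below $0.96$. Taking the tensor product over the copies gives $p_f\le0.96^m$.

## B Proofs of optimality

Put $d=2^m$, $N=3^m$ and $\rho=\Pi^{\otimes m}/N$. Unless a single copy is specified, $A$, $B$ and $C$ now denote a component's share of all $m$ copies. Subscripts on states denote marginals, and $F(\xi,\omega)=\|\sqrt\xi\sqrt\omega\|_1^2$ is the fidelity.

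We use three standard facts [18].

- The holder of a purification of a state can prepare any extension of that state by a local operation.
- Given $\xi_{XY}$ and $\omega_X$, there is an extension $\omega_{XY}$ with $F(\xi_{XY},\omega_{XY})=F(\xi_X,\omega_X)$.
- Measurement does not decrease the fidelity.

### B.1 A strategy for a faulty sender

**Lemma 1.** Let $\xi$ be a state of $BC$ and a register held by $S$. Suppose that, starting from $\xi$, some behaviour of $S$ would make correct receivers output opposite bits with probability at least $1-2\varepsilon_v$. Then

$$
\sqrt{\varepsilon_c}+\sqrt{2\varepsilon_v}\ge\sqrt{F(\xi_{BC},\rho)} .
$$

*Proof.* The sender holds a purification of $\rho$. It prepares an extension $\omega$ of $\rho$ with $F(\xi,\omega)=F(\xi_{BC},\rho)$, and then follows the given behaviour.

The ensuing execution is a measurement on the initial state. Let $p_\xi\ge1-2\varepsilon_v$ and $p_\omega\le\varepsilon_c$ be its probabilities of producing opposite bits. Then

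$$
\sqrt{F(\xi,\omega)}\le\sqrt{p_\xi p_\omega}+\sqrt{(1-p_\xi)(1-p_\omega)}\le\sqrt{\varepsilon_c}+\sqrt{2\varepsilon_v}.\qquad∎
$$

### B.2 Joining two correct executions

A faulty sender can aim for the outputs $(0,1)$ or for $(1,0)$. The next lemma treats the two attacks together, and shows that a protocol cannot suppress both.

**Lemma 2.** Let $\Psi^0$ and $\Psi^1$ be pure states on $M_0BM_1C$, both with marginal $\rho$ on $BC$. There are states $\xi$ and $\xi'$ on $M_0BM_1C$ with

$$
\xi_{M_0B}=\Psi^0_{M_0B},\quad \xi_{M_1C}=\Psi^1_{M_1C},\qquad
\xi'_{M_0B}=\Psi^1_{M_0B},\quad \xi'_{M_1C}=\Psi^0_{M_1C},
$$

such that

$$
F(\xi_{BC},\rho)\,F(\xi'_{BC},\rho)\ge(5/6)^{2m}.
$$

*Proof.* Identify a vector $|u\rangle=\sum u_{bc}|b\rangle|c\rangle$ with the $d\times d$ matrix $u$. Then

$$
\langle u|X\otimes Y|u\rangle=\operatorname{tr}(u^\dagger XuY^T).\tag{7}
$$

Let $\mathcal S$ be the range of $\Pi^{\otimes m}$. Its elements are symmetric matrices, and it is closed under complex conjugation. So if $\{u\}$ is an orthonormal basis of $\mathcal S$, then $\{u^\dagger\}$ is one too.

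For any such basis, the channel with Choi state $\rho$ is

$$
\mathcal N(X)=d\operatorname{tr}_1[(X^T\otimes1)\rho]=\frac dN\sum_u uXu^\dagger=\frac dN\sum_u u^\dagger Xu .\tag{8}
$$

It is the $m$-th tensor power of the qubit channel $X\mapsto(\operatorname{tr}X\cdot1+X^T)/3$.

*Step 1: construction.* Take a Schmidt decomposition $|\Psi^0\rangle=\sum_is_i|e_i\rangle_{M_0B}|f_i\rangle_{M_1C}$. Define $e_{ij}=\operatorname{tr}_{M_0}|e_i\rangle\langle e_j|$ and $f_{ij}=\operatorname{tr}_{M_1}|f_i\rangle\langle f_j|$, so that

$$
\rho=\sum_{ij}s_is_j\,e_{ij}\otimes f_{ij}.\tag{9}
$$

The vector $\sum_is_i|e_i\rangle|\bar e_i\rangle$ is the canonical purification of $\Psi^0_{M_0B}$, with a mirror system $\bar M_0\bar B$. Its marginal on $\bar B$ is $1/d$, and its marginal on $B\bar B$ is the state

$$
\tau=\sum_{ij}s_is_j\,e_{ij}\otimes\bar e_{ij}.
$$

Since $\Psi^1_B=1/d$, the map $X\mapsto d\operatorname{tr}_B[(X^T\otimes1)\Psi^1_{BM_1C}]$ is a channel with output $M_1C$. It sends $1/d$ to $\Psi^1_{M_1C}$, and it reduces to $\mathcal N$ when $M_1$ is discarded.

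Apply this channel to $\bar B$ and discard $\bar M_0$. The resulting state $\xi$ has the required marginals, and

$$
\xi_{BC}=(\mathrm{id}\otimes\mathcal N)(\tau).
$$

Construct $\xi'$ in the same way, with the roles of $M_0B$ and $M_1C$ exchanged. Then $\xi'_{CB}$ is given by the same formula, with $f_{ij}$ in place of $e_{ij}$.

*Step 2: the eigenvalues as sums of inner products.* Let $\{u\}$ be an orthonormal eigenbasis of the compression of $\xi_{BC}$ to $\mathcal S$, with eigenvalues $r_u$. Define $\{v\}$ and $r'_v$ likewise for $\xi'_{CB}$. Since $\rho$ is maximally mixed on $\mathcal S$,

$$
\sqrt{F(\xi_{BC},\rho)}=\frac1{\sqrt N}\sum_u\sqrt{r_u},\qquad
\sqrt{F(\xi'_{BC},\rho)}=\frac1{\sqrt N}\sum_v\sqrt{r'_v}.\tag{10}
$$

Consider arrays of matrices, with the inner product $\langle X,Y\rangle=\sum_{ij}\operatorname{tr}X_{ij}^\dagger Y_{ij}$. Define the arrays

$$
(a_u)_{ij}=\sqrt{\frac{d\,s_is_j}N}\;u^\dagger e_{ij}u,\qquad
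(b_v)_{ij}=\sqrt{\frac{d\,s_is_j}N}\;v^\dagger f_{ij}^\dagger v .
$$

For symmetric $u'$ we have $(u'\bar e_{ij}u'^\dagger)^T=(u'^\dagger e_{ij}u')^\dagger$. Equation (7) then gives

$$
\langle a_{u'},a_u\rangle=\frac dN\,\langle u|(1\otimes u')\,\tau\,(1\otimes u')^\dagger|u\rangle\ \ge\ 0 .
$$

Summing over $u'$ and using Eq. (8),

$$
\sum_{u'}\langle a_{u'},a_u\rangle=r_u .\tag{11}
$$

In the same way, $\langle b_{v'},b_v\rangle\ge0$ and $\sum_{v'}\langle b_{v'},b_v\rangle=r'_v$. The extra adjoint in $b_v$ only conjugates these inner products, and they are real.

*Step 3: the cross terms depend only on $\rho$.* By definition,

$$
c_{uv}:=\langle b_v,a_u\rangle=\frac dN\sum_{ij}s_is_j\operatorname{tr}\big[e_{ij}\,(uv^\dagger)\,f_{ij}\,(uv^\dagger)^\dagger\big].
$$

This is a linear function of the operator in Eq. (9). By Eq. (4), that operator also equals $\mathbb E[P\otimes P]$, where $P=|\varphi\rangle\langle\varphi|$ is a tensor product of $m$ independent, uniformly chosen states from $T_0$. Hence

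$$
c_{uv}=\frac dN\,\mathbb E\,\big|\langle\varphi|uv^\dagger|\varphi\rangle\big|^2\ \ge\ 0 .\tag{12}
$$

Equations (8) and (7) now give

$$
\sum_vc_{uv}=\mathbb E\operatorname{tr}\big[u^\dagger Pu\,\mathcal N(P)\big]=\langle u|\,\mathbb E\big[P\otimes\mathcal N(P)^T\big]\,|u\rangle .
$$

On one copy, the averaged operator is $\mathbb E[P_{\mathbf n}\otimes(1+P_{\mathbf n})/3]=1/6+\Pi/9$. This equals $5/18$ on the symmetric subspace. The expression in Eq. (12) is symmetric in $u$ and $v$, so

$$
\sum_vc_{uv}=\sum_uc_{uv}=\kappa:=(5/18)^m .\tag{13}
$$

In particular, no $a_u$ or $b_v$ vanishes. Thus $r_u\ge\|a_u\|^2>0$, and similarly $r'_v>0$.

*Step 4: combining the two attacks.* Put $a=\sum_ua_u/\sqrt{r_u}$ and $b=\sum_vb_v/\sqrt{r'_v}$. The inner products in Step 2 are nonnegative and symmetric, so Eq. (11) gives

$$
\|a\|^2=\sum_{u,u'}\frac{\langle a_{u'},a_u\rangle}{\sqrt{r_ur_{u'}}}\le\sum_{u,u'}\langle a_{u'},a_u\rangle\,\frac12\Big(\frac1{r_u}+\frac1{r_{u'}}\Big)=N .
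$$

Likewise $\|b\|^2\le N$.

By Eq. (13), the numbers $c_{uv}/(N\kappa)$ form a probability distribution with uniform marginals. Apply the Cauchy–Schwarz inequality, and then the inequality of arithmetic and geometric means twice:

$$
N\ \ge\ \langle b,a\rangle=\sum_{u,v}\frac{c_{uv}}{\sqrt{r_ur'_v}}
\ \ge\ \frac{N\kappa}{\prod_ur_u^{1/(2N)}\prod_v(r'_v)^{1/(2N)}}
\ \ge\ \frac{N^3\kappa}{\big(\sum_u\sqrt{r_u}\big)\big(\sum_v\sqrt{r'_v}\big)} .
$$

With Eq. (10), this reads $\sqrt{F(\xi_{BC},\rho)F(\xi'_{BC},\rho)}\ge N\kappa=(5/6)^m$. ∎

### B.3 Proof of Theorem 2

*Silent receivers.* Dilate the sender's operation on input $x$ to an isometry. Let $M_0$ be the message to $R_0$. Let $M_1$ consist of the message to $R_1$ together with everything the sender retains, which the measurement of $R_1$ ignores. This defines pure states $\Psi^0$ and $\Psi^1$ to which Lemma 2 applies.

One of the two fidelities in that lemma is at least $(5/6)^m$. Assume it is that of $\xi$; the other case is the same with the bits exchanged.

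Each receiver's output distribution depends only on its own marginal. On $\xi$, therefore, $R_0$ outputs 0 with probability at least $1-\varepsilon_v$, and $R_1$ outputs 1 with probability at least $1-\varepsilon_v$. The union bound and Lemma 1 give Eq. (3).

*Open sender.* On input $x$, let the outcome $k$ have probability $p_{k|x}$ and leave $BC$ in the pure state $|\phi_{x,k}\rangle$. Apply Lemma 2 to

$$
|\Psi^x\rangle=\sum_k\sqrt{p_{k|x}}\;|x,k\rangle_{M_0}|x,k\rangle_{M_1}|\phi_{x,k}\rangle_{BC},
$$

and again assume $F(\xi_{BC},\rho)\ge(5/6)^m$. Dephase $M_0$ and $M_1$ in $\xi$. This leaves its marginals on $M_0B$, $M_1C$ and $BC$ unchanged.

Suppose that $S$ is correct with input 0 and that $R_1$ is faulty. Then $R_1$ knows $k$, and holds a purification of the conditional state of $B$. It can therefore prepare the conditional state of $\xi$ given $M_0=(0,k)$. Averaged over $k$, the receivers then share $\xi$, and $R_1$ runs the correct program on its part.

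Validity implies that, when both correct programs run on $\xi$, $R_0$ outputs 0 with probability at least $1-\varepsilon_v$. The same argument, with input 1 and a faulty $R_0$, shows that $R_1$ outputs 1 with probability at least $1-\varepsilon_v$. Lemma 1 again gives Eq. (3).

The bounds on $p_f$ follow from $\varepsilon_v,\varepsilon_c\le p_f$. ∎

### B.4 Proof of Theorem 3(a)

Following Ref. [2], connect four correct programs in a line:

$$
S^0\;-\;R_0\;-\;R_1\;-\;S^1 .\tag{14}
$$

Here $S^x$ is the sender's program with input $x$. Each sender program has one unconnected channel, on which its messages are discarded and it receives nothing. The four programs act on registers $A$, $B$, $C$ and $A'$.

For one copy, write $\psi=|\psi\rangle\langle\psi|$ and define the positive operator

$$
\chi_{ABCA'}=\tfrac43\operatorname{tr}_{C'B'}\big[\Pi_{C'B'}\,(\psi_{ABC'}\otimes\psi_{A'B'C})\big].
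$$

The qubits $B'$ and $C'$ are maximally mixed, and either partial trace of $\Pi$ is $3/2$ times the identity. So $\chi$ is a state, with $\chi_{AB}=\psi_{AB}$ and $\chi_{A'C}=\psi_{AC}$.

Run the line (14) on $\chi^{\otimes m}$. In a real execution with a correct sender and input 0, a faulty $R_1$ holds a purification of $AB$. It can prepare $\chi^{\otimes m}$, ignore the real sender, and run the programs $R_1$ and $S^1$ itself. This reproduces the line exactly.

Hence, in the line, $R_0$ outputs 0 with probability at least $1-\varepsilon_v$. Symmetrically, $R_1$ outputs 1 with probability at least $1-\varepsilon_v$. A faulty sender holding $AA'$ can run both $S^0$ and $S^1$, so Lemma 1 applies with $\xi=\chi^{\otimes m}$.

By Eq. (4), with $\mathbf n$ and $\mathbf n'$ independent and uniform on $T_0$,

$$
\chi_{BC}=\mathbb E\Big[\frac{3+\mathbf n\cdot\mathbf n'}3\,P_{\mathbf n}\otimes P_{\mathbf n'}\Big]=\frac14\Big(1+\frac W{27}\Big).
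$$

This equals $7/27$ on the symmetric subspace. Therefore $F(\chi_{BC},\Pi/3)=7/9$ and $F(\chi_{BC}^{\otimes m},\rho)=(7/9)^m$. ∎

### B.5 Proof of Theorem 3(b)

On one copy, the receivers' measured bits $(b,c)$ have the distribution

$$
P(0,0)=P(1,1)=\tfrac13,\qquad P(0,1)=P(1,0)=\tfrac16 .
$$

The sender's outcome is equivalent to the sum $b+c$ together with private randomness.

Run the line (14) on $m$ independent tuples $(h_0,b,c,h_1)$, where $h_x$ is the sum given to $S^x$. At least one of three events occurs: $R_0$ does not output 0, $R_1$ does not output 1, or the outputs are $(0,1)$.

Define an auxiliary distribution $G$ on four bits $(b,c',c,b')$. Each string below, and also its bitwise complement, has the listed probability.

| $b\,c'\,c\,b'$ | 0000 | 1000 | 0010 | 0100 | 0001 | 1001 | 1010 |
|---|---|---|---|---|---|---|---|
| $40\,G$ | 11 | 2 | 2 | 1 | 1 | 2 | 1 |

We regard $G$ as a distribution of tuples through the injective map $h_0=b+c'$, $h_1=c+b'$. Each faulty component can realise the line as follows.

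- A faulty $R_1$ calls its real bit $c'$, samples from $G(c,b'|c')$, and runs $R_1$ and $S^1$. The resulting distribution is $Q_1=P(b,c')\,G(c,b'|c')$.
- A faulty $R_0$ acts symmetrically, giving $Q_0=P(b',c)\,G(b,c'|b')$.
- A faulty $S$ samples from $G(h_0,h_1|b+c)$ and runs $S^0$ and $S^1$, giving $Q_S=P(b,c)\,G(h_0,h_1|b+c)$.

Each of the three events is a failure in one of these configurations. Summing over all data,

$$
3p_f\ge\sum\min\big\{Q_0^{\otimes m},Q_1^{\otimes m},Q_S^{\otimes m}\big\}.\tag{15}
$$

We now compute three relative entropies. The bit $c'$ is uniform under both $G$ and $P$, so

$$
D(G\|Q_1)=\mathbb E_G\ln\frac{G(b|c',c,b')}{P(b|c')} .
$$

For $c'=0$ and $cb'=00,10,01,11$, the weights of $b=0$ and $b=1$ are $(11,2)$, $(2,1)$, $(1,2)$ and $(0,1)$. They are compared with $P(b|c'=0)=(2/3,1/3)$. The case $c'=1$ contributes equally, and so

$$
D(G\|Q_1)=\tfrac1{20}\Big(11\ln\tfrac{33}{26}+2\ln\tfrac6{13}+\ln2+\ln3\Big)<0.1435 .
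$$

The distribution $G$ is invariant under $(b,c')\leftrightarrow(c,b')$, so $D(G\|Q_0)$ has the same value.

Under $G$, the sum $b+c$ has the distribution $(7,6,7)/20$, whereas it is uniform under $P$. When $b+c=1$, the pair $(h_0,h_1)$ determines $(b,c)$ on a set of probability $1/5$, and leaves it uniform on the rest. Hence

$$
D(G\|Q_S)=\tfrac7{10}\ln\tfrac{21}{20}+\tfrac3{10}\ln\tfrac9{10}+\tfrac15\ln2<0.1435 .
$$

By the law of large numbers, there is a set of $G^{\otimes m}$-probability $1-o(1)$ on which all three distributions in Eq. (15) are at least $e^{-0.1435m}G^{\otimes m}$. Therefore $3p_f\ge(1-o(1))e^{-0.1435m}$, which proves the claim. ∎

## C Failure probabilities in the presence of noise

Let $K_{\rm tot}=K_0+K_1$. A faulty sender succeeds only if it sends well-formed messages with $x_0\ne x_1$, and $K_{\rm tot}\le2\delta m$. Given such messages, $K_{\rm tot}$ is the outcome of measuring the sum over copies of the operator $K$ from App. A.3. Expectations involving $K_{\rm tot}$ below include the indicator of this message event.

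### C.1 White noise

Put $\gamma=\sqrt{2/3}$ and $\Delta=\nu(1-\gamma)/2$. The chosen tolerance satisfies

$$
\delta=\tfrac{1-\nu}2+\tfrac\Delta2,\qquad 2\delta=1-\nu\gamma-\Delta .
$$

*$S$ correct.* Each check fails independently with probability $(1-\nu)/2$. Hoeffding's inequality [19] gives $\varepsilon_v\le e^{-m\Delta^2/2}$.

*$S$ faulty.* Fix $t>0$. Let $g$ be the maximum of $\langle e^{-tK}\rangle$ over conflicting announcements and symmetric states of one copy, so that $\Pi e^{-tK}\Pi\le g\Pi$. Let $h=\big((1+e^{-t})/2\big)^2$ be the value for the maximally mixed state.

Condition on the set $I$ of copies replaced by noise, and on the messages. On $I$, the receivers' qubits are maximally mixed and independent of everything else. On the other copies, their state is supported in the product of the symmetric subspaces. The conditional expectation of $e^{-tK_{\rm tot}}$ is thus at most $g^{m-|I|}h^{|I|}$. Averaging over $I$ gives

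$$
\mathbb E\,e^{-tK_{\rm tot}}\le[\nu g+(1-\nu)h]^m .
$$

The bracket equals $\mathbb E\,e^{-tZ}$ for a random variable $Z\in[0,2]$. By Eq. (6), the mean of $Z$ is at least $\nu(1-\gamma)+(1-\nu)=1-\nu\gamma$. Hoeffding's lemma bounds the bracket by $e^{-t(1-\nu\gamma)+t^2/2}$.

Markov's inequality with $t=\Delta$ now gives $\varepsilon_c\le e^{-m\Delta^2/2}$. Since $(1-\gamma)^2/8>1/240$, Theorem 4(a) follows. ∎

### C.2 Arbitrary independent errors

*$S$ correct.* On one copy, the measurement element for "at least one check fails" lies between 0 and 1, and it annihilates $|\psi\rangle$ by App. A.1. It is therefore at most $1-|\psi\rangle\langle\psi|$. So the copies fail independently, each with probability at most $\eta$.

For $\delta=0$, Validity thus fails with probability at most $m\eta$. For $\delta>\eta$, the Chernoff bound [19] gives $\varepsilon_v\le e^{-mD(\delta\|\eta)}$.

*$S$ faulty.* Define

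$$
Y=y_+\Pi+y_-(1-\Pi),\qquad y_+=\sqrt{\frac{5f}{6(1-\eta)}},\qquad y_-=\sqrt{\frac f{6\eta}} .
$$

The assumption $\eta\le1/6$ gives $y_+\le y_-$. For conflicting announcements, Eq. (5) then yields

$$
\langle\mathbf n,\mathbf n'|Y^{-1}|\mathbf n,\mathbf n'\rangle\le\frac5{6y_+}+\frac1{6y_-}=1 ,
$$

which is equivalent to $P_{\mathbf n}\otimes P_{\mathbf n'}\le Y$. For $0\le z\le1$, with the convention $0^0=1$, it follows that

$$
0\le z^K\le z+(1-z)P_{\mathbf n}\otimes P_{\mathbf n'}\le z+(1-z)Y .
$$

The last operator does not depend on the announcements. Take the tensor product over the copies and sum over the sender's messages. The conditional states sum to the receivers' initial marginal, which is a product over copies, even if $S$ holds a purification.

Each factor of that marginal has antisymmetric weight at most $\eta$, so it gives $\langle Y\rangle\le y_+(1-\eta)+y_-\eta=f$. Hence

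$$
\mathbb E\,z^{K_{\rm tot}}\le[f+z(1-f)]^m .
$$

For $\delta=0$, setting $z=0$ gives $\varepsilon_c\le f^m$. For $0<2\delta<1-f$, Markov's inequality gives

$$
\varepsilon_c\le\inf_{0<z\le1}z^{-2\delta m}[f+z(1-f)]^m=e^{-mD(2\delta\|1-f)} .
$$

Finally, $1-f=(\sqrt{1-\eta}-\sqrt{5\eta})^2/6$. The condition $2\eta<1-f$ is therefore equivalent to $\sqrt{1-\eta}>(\sqrt5+\sqrt{12})\sqrt\eta$, that is, to $\eta<1/(18+4\sqrt{15})$. This proves Theorem 4(b). ∎
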